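\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\hyp}{\mathfrak{h}}
\newcommand{\con}{\mathfrak{c}}

\title{A short proof of the asymptotic enumeration of constellations and
hypermaps on orientable surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chapuy's asymptotic formulas for the numbers of rooted
$m$-constellations and $m$-hypermaps of genus $g$ with face degrees in a given
finite set.

Hypermaps are counted by a determinant. It leads to one difference equation,
valid for all genera at once, and the asymptotics follow by tracking the order
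of a single pole. The same determinant splits into $m$ blocks that count
constellations, which accounts for the factor $m^{2g}$ between the two families.
\end{abstract}

\section{Introduction}

Bender and Canfield \cite{BC} showed that the number of rooted maps of genus $g$
with $n$ edges is equivalent to $t_g\,n^{5(g-1)/2}12^n$ for some constant $t_g$.
Gao \cite{Gao} found the same exponent and the same constant for
$2k$-angulations, and conjectured a formula for any finite set of even face
degrees. Chapuy \cite{Ch} proved this conjecture as the case $m=2$ of two
theorems on $m$-constellations and $m$-hypermaps. His proof extends the
bijection of \cite{BDG} to higher genus and decomposes the resulting mobiles
into decorated schemes. It then requires a study of all the roots of a lattice
path kernel, and a case by case summation over the nodes of the schemes. Fang
\cite{Fang} later recovered the ratio $m^{2g}$ between the two families from an
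exact relation, which extends one of Jackson and Visentin \cite{JV} and rests on
Littlewood's factorisation of characters. The growth estimates he needs are
still those of \cite{Ch}.

Another approach to maps uses orthogonal polynomials \cite{BIZ}. Their
recurrence coefficients satisfy a ``string equation'', whose critical limit is
the Painlev\'e~I equation (see the survey \cite{DGZ}). The resemblance between
string equations and equations for planar mobiles is pointed out in \cite{BDG}.
Fusy and Guitter \cite{FG} derive and interpret the string equations that
correspond, by duality, to our cases $m=2$ and $D=\{1\}$. For maps with a single
face degree, the poles of the solution have been analysed genus by genus, for
instance in \cite{Er,GXYZ}. The work closest to ours is that of Barhoumi,
Gharakhloo and Hayford \cite{BGH}, who treat even maps with mixed degrees by
orthogonal polynomials, Riemann--Hilbert analysis and multivariate asymptotics.
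They prescribe the proportion of each degree, which we do not, but their result
concerns only $2$-hypermaps. For general $m$, the structure of the generating
series is also described by topological recursion \cite{BCCG}.

The purpose of this article is to show that a purely formal version of the
orthogonal polynomial method proves both theorems of \cite{Ch}, for all $m$ and
all finite degree sets, in a few pages. The method is the classical one just
described, and the economy comes from three choices. First, we count hypermaps
before constellations, because they obey a single scalar equation. Second, we
obtain Fang's relation by observing that the matrix behind this equation is
block diagonal, so that no factorisation of characters is needed. Third, the
equation counts hypermaps with two marked vertices, and we remove the marks by a
Chernoff bound instead of integrating. No mobiles, schemes or kernel roots
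appear, and no result of \cite{Ch} or \cite{Fang} is used. The outside results
we rely on are textbook facts about permutations, Schur functions and
singularity analysis in one variable. They are stated where they are needed.

\section{Definitions and main results}

A \emph{map} of genus $g$ is a cellular embedding of a connected multigraph in
the closed oriented surface of genus $g$, taken up to orientation preserving
homeomorphism. Fix an integer $m\ge2$ and a finite non-empty set $D$ of positive
integers, with $D\ne\{1\}$ if $m=2$. We put $d=\gcd(D)$.

\begin{definition}
An \emph{$m$-hypermap} with degree set $mD$ is a map with black and white faces,
in which every edge separates a black face from a white one, black faces have
degree $m$, and white faces have their degrees in $mD$. It is an
\emph{$m$-constellation} if its vertices can be labelled so that one reads
$1,\dots,m$ clockwise around each black face. Its \emph{size} is the number of
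black faces. It is \emph{rooted} if one edge is distinguished.
\end{definition}

From now on, hypermaps and constellations are rooted and have degree set $mD$.
Edges are oriented with their black face on the right. The labelling of a
constellation is made unique by giving the label $1$ to the origin of the root.
A hypermap of genus $g$ and size $n$, with $v$ vertices and $w$ white faces, has
$mn$ edges, so Euler's formula reads
\begin{equation}\label{eq:euler}
(m-1)n-w-v=2g-2 .
\end{equation}

We write $h_g(n)$ and $c_g(n)$ for the numbers of hypermaps and constellations
of genus $g$ and size $n$. Let $t_c$ be the positive root of
$\sum_{k\in D}[(m-1)k-1]\binom{mk-1}{k}t_c^k=1$, and set
\begin{gather*}
\beta=\sum_{k\in D}(m-1)k\binom{mk-1}{k}t_c^k,\qquad z_c=t_c\,\beta^{1-m},\\
\gamma=\sum_{k\in D}(m-1)k\,[(m-1)k-1]\binom{mk-1}{k}t_c^k .
\end{gather*}
We prove the two following results of \cite{Ch}. In both, $g\ge0$ is fixed and
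$n$ tends to infinity along multiples of $d$.

\begin{theorem}\label{thm:const}
With $t_g$ the constant of Bender and Canfield,
\[
c_g(n)\sim t_g\,\frac d2
\left(\frac{(m-1)^{5/2}\sqrt{2\gamma}}{m\,\beta^{5/2}}\right)^{g-1}
n^{5(g-1)/2}\,z_c^{-n}.
\]
\end{theorem}

\begin{theorem}\label{thm:hyp}
We have $h_g(n)\sim m^{2g}c_g(n)$.
\end{theorem}

\section{A determinant for hypermaps and constellations}

\subsection{From permutations to determinants.}

We use the standard encoding of maps by permutations \cite[Chapter~1]{LZ}.
Number the edges of a hypermap of size $n$, the root first; there are $(mn-1)!$
ways to do so. Numbered hypermaps correspond bijectively to transitive triples
$(\sigma,\alpha,\varphi)$ in $\mathfrak S_{mn}$ with product $1$, where the
cycles of $\alpha$ have length $m$ and those of $\varphi$ have lengths in $mD$.
The cycles of $\sigma$, $\alpha$, $\varphi$ are the vertices, the black faces
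and the white faces.

Similarly, number the black faces of a constellation, the root face first; there
are $(n-1)!$ ways. Numbered constellations correspond bijectively to transitive
tuples $(\sigma_1,\dots,\sigma_m,\varphi)$ in $\mathfrak S_n$ with product $1$,
where the cycles of $\varphi$ have lengths in $D$. The cycles of $\sigma_i$ are
the vertices of label $i$, and those of $\varphi$ are the white faces.

The next lemma counts such tuples. It is a known property of hypergeometric tau
functions (see \cite{OS,GJ}), and we include its proof. Let $\K=\Q(\e)[[z]]$.
Take $p_k\in\K$ and $q_k\in z\K$ for $k\ge1$, almost all zero, and put
\[
a(X)=\sum_\ell a_\ell X^\ell=\exp\sum_k\frac{p_kX^k}{k},\qquad
b(Y)=\sum_\ell b_\ell Y^\ell=\exp\sum_k\frac{q_kY^k}{k},
\]
with $a_\ell=b_\ell=0$ for $\ell<0$. Let $G(y)=\kappa\prod_{i=1}^r(y+\theta_i)$,
where $\kappa\in\Q(\e)$, the $\theta_i$ are rational, and $G(0)=0$. Let
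$\rho_0,\rho_1,\ldots\in\Q(\e)$ satisfy $\rho_\ell=G(\ell)\rho_{\ell-1}$. We set
\[
M_{ij}=\sum_{\ell\ge0}a_{\ell-i}\,\rho_\ell\,b_{\ell-j}\qquad(i,j\ge0).
\]
This sum converges in $\K$, because $b_\ell\to0$. For a permutation $\sigma$, we
let $\#\sigma$ be its number of cycles, and $p_\sigma$ the product of one factor
$p_k$ per cycle of length $k$.

\begin{lemma}\label{lem:det}
For every $N\ge0$,
\[
\det(M_{ij})_{0\le i,j<N}=\rho_0\cdots\rho_{N-1}
\exp\Bigl(\sum_{L\ge1}\frac{\kappa^L}{L!}\sum p_\varphi\,q_\alpha
\prod_{i=1}^r(N+\theta_i)^{\#\sigma_i}\Bigr),
\]
where the inner sum is over transitive tuples
$(\sigma_1,\dots,\sigma_r,\alpha,\varphi)$ in $\mathfrak S_L$ with product $1$.
\end{lemma}

\begin{proof}
Let $s_\lambda(p)$ be the Schur function written in terms of the power sums
$p_k$, and $f^\lambda$ the dimension of the irreducible representation of
$\mathfrak S_L$ indexed by $\lambda$. We use three facts from
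\cite[Chapter~7]{St}. The Jacobi--Trudi formula states that
$s_\lambda(p)=\det(a_{\lambda_i-i+j})$. By Frobenius' formula, the central
element $\sum_\sigma p_\sigma\sigma$ acts in the representation $\lambda$ as the
scalar $L!\,s_\lambda(p)/f^\lambda$. By the hook-content formula,
$\sum_\sigma y^{\#\sigma}\sigma$ acts as $\prod_{(i,j)\in\lambda}(y+j-i)$.

Expand the determinant by the Cauchy--Binet formula, and write the $N$ chosen
values of $\ell$ as $\lambda_i+N-i$ for a partition $\lambda$. We get
\begin{equation}\label{eq:schur}
\det(M_{ij})_{0\le i,j<N}=\rho_0\cdots\rho_{N-1}
\sum_\lambda s_\lambda(p)s_\lambda(q)\prod_{(i,j)\in\lambda}G(N+j-i).
\end{equation}
The sum may be taken over all partitions, since those with more than $N$ rows
carry the factor $G(0)=0$.

Now the coefficient of the identity in a central element of the group algebra is
$\frac1{L!}\sum_\lambda(f^\lambda)^2\xi_\lambda$, where $\xi_\lambda$ is the
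scalar by which it acts in $\lambda$. Apply this to the product of the $r$
elements $\sum_\sigma(N+\theta_i)^{\#\sigma}\sigma$ with
$\sum_\alpha q_\alpha\alpha$ and $\sum_\varphi p_\varphi\varphi$. It shows that
the partitions of $L$ contribute to the sum in \eqref{eq:schur} exactly
$\kappa^L/L!$ times the inner sum of the statement, without the transitivity
condition. The exponential formula concludes the proof.
\end{proof}

\subsection{Hypermaps.}

Let $x$ mark vertices, and define
\[
F_g(x)=\sum_{\hyp\text{ hypermap of genus }g}\frac{x^{v}z^{n}}{mn},\qquad
F(x)=\sum_{g\ge0}\e^{2g-2}F_g(x).
\]
In the rest of the paper, $M$ is the matrix given by
\begin{equation}\label{eq:choice}
a(X)=\exp\sum_{k\in D}\frac{X^{mk}}{mk\,\e},\qquad
b(Y)=\exp\frac{zY^m}{m\,\e},\qquad \rho_\ell=\e^\ell\,\ell!\,,
\end{equation}
and $\tau_N=\det(M_{ij})_{0\le i,j<N}$. Here $G(y)=\e y$, and the non-zero
parameters are $q_m=z/\e$ and $p_{mk}=1/\e$ for $k\in D$. In
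Lemma~\ref{lem:det}, a hypermap receives the total weight
$\frac1{mn}\e^{mn-w-n}N^vz^n$. By \eqref{eq:euler} this is
$\frac1{mn}\e^{2g-2}(N\e)^vz^n$, so that
\begin{equation}\label{eq:tau}
\tau_N=\rho_0\cdots\rho_{N-1}\exp F(N\e).
\end{equation}

\subsection{Constellations.}

Since $a$ and $b$ are series in $X^m$ and $Y^m$, we have $M_{ij}=0$ unless
$i\equiv j \pmod m$. Thus $M$ splits into $m$ blocks, and this gives Fang's
relation \cite[Theorem~4.1]{Fang} in the following form.

\begin{proposition}\label{prop:blocks}
Let $v_i$ denote the number of vertices of label $i$. For every $n\ge1$,
\[
\sum_{g\ge0}h_g(n)\,\e^{2g}=\sum_{\con}(m\e)^{2g(\con)}\,
\frac1m\sum_{s=1}^m\prod_{i=1}^m\bigl(1+(s-i)\e\bigr)^{v_i(\con)},
\]
where $\con$ runs over the constellations of size $n$ and of any genus.
\end{proposition}

\begin{proof}
For $1\le s\le m$, the block of indices congruent to $s-1$ has entries
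\[
M_{mi+s-1,\,mj+s-1}=\sum_\ell a_{m(\ell-i)}\,\rho_{m\ell+s-1}\,b_{m(\ell-j)} .
\]
This is again a matrix as in Lemma~\ref{lem:det}. Its non-zero parameters are
$q_1=z/(m\e)$ and $p_k=1/(m\e)$ for $k\in D$, and
$G(y)=(m\e)^m\prod_{i=1}^m\bigl(y+\frac{s-i}m\bigr)$, which vanishes at $0$. Now
$\alpha$ must be the identity, so the lemma counts constellations. By
\eqref{eq:euler}, each of them has weight
\[
\frac{z^n}{n}(m\e)^{mn-w-n}\prod_i\Bigl(N+\frac{s-i}m\Bigr)^{v_i}
=\frac{z^n}{n}(m\e)^{2g-2}\prod_i\bigl(mN\e+(s-i)\e\bigr)^{v_i}.
\]
The determinant $\tau_{mN}$ is the product of the $N\times N$ determinants of
the $m$ blocks. Taking logarithms in \eqref{eq:tau}, we find that
\[
[z^n]F(x)=\frac1n\sum_\con(m\e)^{2g(\con)-2}\sum_{s=1}^m\prod_{i=1}^m
\bigl(x+(s-i)\e\bigr)^{v_i(\con)}
\]
for $x=mN\e$ and all $N\ge0$. Both sides are polynomials in $x$, so they are
equal. Put $x=1$ and multiply by $mn\e^2$.
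\end{proof}

\section{Generating series of hypermaps}

\subsection{The string equation.}

We define $R(x)=x\exp\bigl(F(x+\e)-2F(x)+F(x-\e)\bigr)$. By Taylor's formula,
\begin{equation}\label{eq:logR}
\log\frac{R(x)}{x}=\sum_{g,j\ge0}\frac{2\,\e^{2g+2j}}{(2j+2)!}\,F_g^{(2j+2)}(x).
\end{equation}
In particular $R\in\Q[x,\e^2][[z]]$, and we write $R=\sum_{g\ge0}\e^{2g}R_g$.

For $k\in D$, put $e=(m-1)k$; we keep this abbreviation throughout. Let
$\Omega_k$ be the set of sequences $\omega=(\omega_1,\dots,\omega_e)$ of
nonnegative integers with sum $k$. It has $\binom{mk-1}{k}$ elements. The
\emph{offsets} of $\omega$ are
\[
\delta_j(\omega)=j-(m-1)(\omega_1+\dots+\omega_j),\qquad 1\le j\le e .
\]
Observe that $\delta_e(\omega)=0$.

\begin{proposition}\label{prop:string}
The series $R$ satisfies
\begin{equation}\label{eq:string}
R(x)=x+\sum_{k\in D}z^k\sum_{\omega\in\Omega_k}\prod_{j=1}^{e}
R\bigl(x+\e\,\delta_j(\omega)\bigr).
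\end{equation}
\end{proposition}

\begin{proof}
For polynomials $U\in\K[X]$ and $V\in\K[Y]$, set
\[
\langle U,V\rangle=\sum_{\ell\ge0}\rho_\ell\,[X^\ell](aU)\,[Y^\ell](bV),
\]
so that $\langle X^i,Y^j\rangle=M_{ij}$. Since
$\rho_{\ell+1}=\e(\ell+1)\rho_\ell$, multiplying $aU$ by $X$ in this sum has the
same effect as applying $\e\,\partial_Y$ to $bV$, and symmetrically. With
\eqref{eq:choice}, this gives
\begin{align}
\langle XU,V\rangle&=\langle U,\ \e V'+zY^{m-1}V\rangle,\label{eq:adjX}\\
\langle U,YV\rangle&=\Bigl\langle \e U'+\sum_{k\in D}X^{mk-1}U,\ V\Bigr\rangle .
\label{eq:adjY}
\end{align}

By \eqref{eq:tau}, the minors $\tau_N$ are invertible in $\K$. Gaussian
elimination therefore yields polynomials $P_i(X)$ and $Q_i(Y)$ of degree $i$
such that $\langle P_i,Q_j\rangle$ is $1$ for $i=j$ and $0$ otherwise, with
$Q_i$ monic and $P_i$ of leading coefficient $\tau_i/\tau_{i+1}$. Elimination
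does not mix the blocks of $M$, so all exponents in $P_i$ are congruent to $i$
modulo $m$. For $i\ge1$, put $r_i=\tau_{i+1}\tau_{i-1}/\tau_i^2$. By
\eqref{eq:tau} we have $r_i=R(i\e)$.

Expand $XP_i$ in the basis $(P_j)$. Only indices $j\le i+1$ congruent to $i+1$
occur, and comparing leading coefficients shows that $P_{i+1}$ has coefficient
$r_{i+1}$. For $j\le i+1-m$, the coefficient of $P_j$ is
$\langle P_i,\e Q_j'+zY^{m-1}Q_j\rangle$, by \eqref{eq:adjX}. The second
argument has degree $j+m-1$, so this is $z$ if $j=i+1-m$, and $0$ otherwise.
Hence, with $P_j=0$ for $j<0$,
\begin{equation}\label{eq:rec}
XP_i=r_{i+1}P_{i+1}+zP_{i+1-m}.
\end{equation}

Next, apply \eqref{eq:adjY} to $U=P_i$ and $V=Q_{i-1}$. Looking at leading
coefficients, we get
\begin{equation}\label{eq:one}
1=\frac{i\e}{r_i}+\sum_{k\in D}\langle X^{mk-1}P_i,Q_{i-1}\rangle .
\end{equation}
Let $i\ge m\max D$. By \eqref{eq:rec}, the last bracket counts walks of length
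$mk-1$ from $i$ to $i-1$, where a step $+1$ ending at $\ell$ has weight $r_\ell$
and a step $1-m$ has weight $z$. Such a walk has $e-1$ up steps and $k$ down
steps, and it stays positive. It is determined by the lengths
$\omega_1,\dots,\omega_e$ of the runs of down steps before, between and after
the up steps. Its $j$-th up step ends at $i+\delta_j(\omega)$. Multiplying
\eqref{eq:one} by $r_i=r_{i+\delta_e(\omega)}$ gives \eqref{eq:string} at
$x=i\e$. This holds for infinitely many $i$, and each coefficient of $z^n$ in
\eqref{eq:string} is a polynomial in $x$. The proposition follows.
\end{proof}

For example, when $m=2$ and $D=\{2\}$ we recover the equation
$R(x)=x+z^2R(x)\,[R(x-\e)+R(x)+R(x+\e)]$ of \cite{BIZ}. In general, all we need
to know about the offsets is their second moment.

\begin{lemma}\label{lem:var}
We have $\displaystyle\sum_{\omega\in\Omega_k}\sum_{j=1}^e\delta_j(\omega)^2
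=\frac m6\,e(e-1)\binom{mk-1}{k}$.
\end{lemma}

\begin{proof}
Let $s=\omega_1+\dots+\omega_j$, so that
$\sum_\omega y^{s}=[Z^k](1-yZ)^{-j}(1-Z)^{j-e}$. Differentiating once and twice
at $y=1$, we find for a uniform $\omega$ that
\[
\mathbb E[s]=\frac{jk}{e},\qquad
\mathbb E[s(s-1)]=\frac{j(j+1)\,k(k-1)}{e(e+1)} .
\]
Since $e=(m-1)k$, it follows that
\[
\mathbb E[\delta_j^2]=j(j+1)\frac{e+1-m}{e+1}+(m-1)j-j^2=\frac{m\,j(e-j)}{e+1}.
\]
To conclude, use $\sum_{j=1}^e j(e-j)=(e-1)e(e+1)/6$.
\end{proof}

\subsection{The dominant pole.}

Put $A(t)=\sum_{k\in D}\binom{mk-1}{k}t^k$ and $\phi(z,T)=A(zT^{m-1})$. Setting
$\e=0$ in \eqref{eq:string} and \eqref{eq:logR} shows that the series $T=R_0$
satisfies
\begin{equation}\label{eq:T}
T=x+\phi(z,T),\qquad F_0''=\log(T/x).
\end{equation}
We let $\Delta=1-\phi_T(z,T)$ and $B=\phi_{TT}(z,T)$, where subscripts denote
partial derivatives. Primes now denote derivatives in $x$, so that
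$T'=1/\Delta$ and $\Delta'=-B/\Delta$.

For $p\ge0$, we write $O_p$ for any element of
$\Delta^{-p}\,\Q[z,x^{\pm1},T^{\pm1}]$. An $O_p$ is also an $O_{p+1}$, and
$O_pO_q=O_{p+q}$. If $U=O_0$, then $U'=O_1$, and for $p\ge1$,
\begin{equation}\label{eq:deriv}
(U\Delta^{-p})'=p\,UB\,\Delta^{-p-2}+O_{p+1}.
\end{equation}
Thus each derivative raises the order of the pole by at most $2$. Finally, we
define numbers $u_g$ by $u_0=-1$ and
\begin{equation}\label{eq:ug}
u_g=(5g-4)(5g-6)\,u_{g-1}+\frac12\sum_{h=1}^{g-1}u_hu_{g-h}\qquad(g\ge1).
\end{equation}
We have $u_1=1$, and so $u_g>0$ for all $g\ge1$.

\begin{proposition}\label{prop:pole}
For $g\ge1$,
\[
R_g=u_g\Bigl(\frac{mT}{12}\Bigr)^{g}\frac{B^{3g-1}}{\Delta^{5g-1}}+O_{5g-2},
\qquad F_g''=\frac{R_g}{T}+O_{5g-2}.
\]
\end{proposition}

\begin{proof}
We use induction on $g$. By Taylor's formula, each factor in \eqref{eq:string}
has the form
\[
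R(x+\e\delta)=T+\sum_{(h,i)\neq(0,0)}\e^{2h+i}\,\frac{\delta^i}{i!}\,R_h^{(i)} .
\]
For $h<g$ and $(h,i)\ne(0,0)$, we have $R_h^{(i)}=O_{5h+2i-1}$. This follows
from \eqref{eq:deriv} together with the induction hypothesis, or with
$T'=1/\Delta$ if $h=0$.

Extract the coefficient of $\e^{2g}$ in \eqref{eq:string}. A term on the right
is obtained by choosing a pair $(h,i)\neq(0,0)$ in $s\ge1$ of the factors, and
$T$ in the others. Let $I$ be the sum of the chosen $i$'s. Then $I$ is even, and
the chosen $h$'s add up to $g-I/2$. The terms with $(s,I)=(1,0)$ sum to
$\phi_TR_g$, which we move to the left. Any other term involves only indices
$h<g$, and is an $O_p$ with
\[
p=5(g-I/2)+2I-s=5g-s-I/2 .
\]
Hence it is an $O_{5g-3}$, unless $(s,I)$ is $(2,0)$ or $(1,2)$. These two cases
give
\[
\Delta R_g=\frac B2\sum_{h=1}^{g-1}R_hR_{g-h}+\frac{mTB}{12}\,R_{g-1}''+O_{5g-3},
\]
because the coefficient of $R_{g-1}''$ is
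$\frac12\sum_kz^kT^{e-1}\sum_{\omega,j}\delta_j(\omega)^2$, which equals
$mTB/12$ by Lemma~\ref{lem:var}. Now, by induction and \eqref{eq:deriv},
\begin{align*}
R_hR_{g-h}&=u_hu_{g-h}\,(mT/12)^{g}\,B^{3g-2}\Delta^{2-5g}+O_{5g-3},\\
R_{g-1}''&=(5g-6)(5g-4)\,u_{g-1}\,(mT/12)^{g-1}B^{3g-2}\Delta^{2-5g}+O_{5g-3}.
\end{align*}
For $g=1$, the second line is just $T''=B/\Delta^3$. In view of \eqref{eq:ug},
this proves the formula for $R_g$.

Next, extract the coefficient of $\e^{2g}$ in \eqref{eq:logR}. On the left we
get $R_g/T$, plus multiples of products of at least two series $R_h/T$. These
products are $O_{5g-2}$. On the right we get $F_g''$, plus multiples of
$F_{g-j}^{(2j+2)}$ for $1\le j\le g$. Each of these is an $O_{5g-1-j}$: use the
induction hypothesis if $j<g$, and $F_0'''=1/(T\Delta)-1/x=O_1$ if $j=g$. This
proves the formula for $F_g''$.
\end{proof}

\section{Final asymptotics}

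\subsection{The singular behaviour of $F_g''$.}

We use two standard results from \cite[Chapter~VI]{FS}.

\smallskip\noindent
\emph{Singular inversion} (Theorem~VI.6 and its periodic version). Let $\psi$ be
a polynomial of degree at least $2$, with nonnegative coefficients and
$\psi(0)>0$, whose exponents have gcd $d$. The function $t/\psi(t)$ reaches its
maximum $\zeta$ on $(0,\infty)$ at the unique positive root $t_*$ of
$t\psi'(t)=\psi(t)$. The series defined by $t(z)=z\psi(t(z))$ has radius of
convergence $\zeta$, and $t(\zeta)=t_*$. It extends analytically to a larger
disc, slit radially from the $d$ points where $z^d=\zeta^d$, and these points
are square-root singularities.

\smallskip\noindent
\emph{Transfer} (Corollary~VI.1 and Theorem~VI.5). Let $f$ be a series in $z^d$,
analytic in such a slit disc. Suppose that
$f(z)-f_0\sim C(1-z/\zeta)^{-\nu}$ as $z\to\zeta$, where $f_0$ is a constant and
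$\nu\notin\{0,-1,-2,\dots\}$. Then
$[z^n]f\sim dC\,n^{\nu-1}\zeta^{-n}/\Gamma(\nu)$ along multiples of $d$.

\smallskip
Fix a real number $x>0$. By \eqref{eq:T}, the series $t=zT^{m-1}$ satisfies
$T=x+A(t)$ and $t=z\psi(t)$, with $\psi(t)=(x+A(t))^{m-1}$. Our assumption on
$D$ ensures that $\psi$ has degree at least $2$, so singular inversion applies.
Let $\zeta(x)$ be the radius it provides.

On the disc $|z|\le\zeta(x)$, the series $T$ does not vanish, since $T=0$ in
\eqref{eq:T} would give $x=0$. The series $1-\Delta=z\psi'(t)$ has nonnegative
coefficients, which are positive at $z^k$ for $k\in D$, and it equals $1$ at
$\zeta(x)$. Hence $\Delta$ vanishes on this disc only where $z^d=\zeta(x)^d$.
By \eqref{eq:T} and Proposition~\ref{prop:pole}, we obtain:

\begin{lemma}\label{lem:radius}
For all $g\ge0$ and $x>0$, the series $F_g''$ is analytic in the disc
$|z|<\zeta(x)$, where $\zeta(x)=\max_{t>0}\,t\,(x+A(t))^{1-m}$.
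\end{lemma}

Now take $x=1$, and put $\mu=(m-1)/\beta$. The equation $t\psi'(t)=\psi(t)$
reads $(m-1)tA'(t)=1+A(t)$, which is the definition of $t_c$. Therefore
$1+A(t_c)=\beta$ and $\zeta(1)=z_c$. At $z=z_c$ we have
\[
T=\beta,\qquad \phi_T=1,\qquad B=B_c:=\frac{\gamma}{\beta^2},\qquad
z\phi_z=\frac{T\phi_T}{m-1}=\frac1\mu .
\]
Expanding \eqref{eq:T} at this point gives
$\frac12B_c(\beta-T)^2\sim\frac1\mu(1-z/z_c)$, whence
\[
\Delta\sim B_c(\beta-T)\sim\sqrt{2B_c/\mu}\;(1-z/z_c)^{1/2}.
\]
In particular $T$ and $\Delta$ have no zero in a small enough slit disc, so
$F_g''$ is analytic there. It is a series in $z^d$. Let $\nu=(5g-1)/2$. For
$g\ge1$, Proposition~\ref{prop:pole} gives
\[
F_g''\sim\frac{u_g}{\beta}\Bigl(\frac{m\beta}{12}\Bigr)^g
\frac{B_c^{3g-1}}{\Delta^{5g-1}}
\sim u_g\Bigl(\frac m{12}\Bigr)^g\gamma^{(g-1)/2}\Bigl(\frac\mu2\Bigr)^{\nu}
(1-z/z_c)^{-\nu}.
\]
For $g=0$, the same estimate holds for
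$F_0''-\log\beta=\log(T/\beta)\sim-\Delta/(\beta B_c)$, since $u_0=-1$.

Define $S_n(x)=\sum_\hyp v(v-1)x^v$, the sum being over hypermaps of genus $g$
and size $n$. Then $S_n(x)=mn\,x^2[z^n]F_g''$, and the transfer theorem yields
\begin{equation}\label{eq:Sn}
S_n(1)\sim\frac{d\,m\,u_g}{\Gamma(\nu)}\Bigl(\frac m{12}\Bigr)^g
\gamma^{(g-1)/2}\Bigl(\frac{\mu n}2\Bigr)^{\nu}z_c^{-n}.
\end{equation}
The constant is positive for every $g\ge0$.

\subsection{Forgetting the two marked vertices.}

\begin{lemma}\label{lem:depoint}
Along multiples of $d$, we have $S_n(1)\sim(\mu n)^2\,h_g(n)$.
\end{lemma}

\begin{proof}
Let $\Lambda(x)=\bigl((x+\beta-1)/\beta\bigr)^{m-1}$. Taking $t=t_c$ in
Lemma~\ref{lem:radius} shows that $\zeta(x)\ge z_c/\Lambda(x)$. Hence
$\limsup S_n(x)^{1/n}\le\Lambda(x)/z_c$ for every $x>0$.

Fix $\eta\in(0,\mu)$, and call a hypermap \emph{bad} if $|v-\mu n|>\eta n$.
Since $\Lambda(1)=1$ and $\Lambda'(1)=\mu$, we can choose $0<x_-<1<x_+$ such
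that $\Lambda(x_\pm)<x_\pm^{\mu\pm\eta}$. Then
\[
\sum_{\hyp\text{ bad}}v(v-1)\le
x_+^{-(\mu+\eta)n}S_n(x_+)+x_-^{-(\mu-\eta)n}S_n(x_-),
\]
which is exponentially smaller than $z_c^{-n}$. This also bounds the number of
bad hypermaps with $v\ge2$.

There remain the hypermaps with $v=1$. For these, \eqref{eq:euler} says that the
numbers $(m-1)k-1$, one for each white face of degree $mk$, add up to $2g-1$.
These numbers are positive unless $m=2$ and $k=1$. So either $n$ is bounded, or
$m=2$ and the hypermap arises from one of finitely many maps by replacing edges
with bundles of parallel edges. The number of such hypermaps is thus at most
polynomial in $n$. As $t_c\le1$ and $\beta>1$, we have $z_c<1$, so it too is
exponentially smaller than $z_c^{-n}$.

By \eqref{eq:Sn}, bad hypermaps therefore contribute $o(S_n(1))$ to $S_n(1)$,
and $o(S_n(1)/n^2)$ to $h_g(n)$. For all the others, $v(v-1)$ lies between
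$((\mu-\eta)n-1)^2$ and $((\mu+\eta)n)^2$ when $n$ is large. Letting $\eta$ tend
to $0$ proves the lemma.
\end{proof}

Dividing \eqref{eq:Sn} by $(\mu n)^2$ and collecting the constants, we obtain
\begin{equation}\label{eq:hg}
h_g(n)\sim m^{2g}\,\tilde t_g\,\frac d2
\left(\frac{\mu^{5/2}\sqrt{2\gamma}}{m}\right)^{g-1}n^{5(g-1)/2}z_c^{-n},
\qquad
\tilde t_g:=\frac{4\,u_g}{96^g\,\Gamma\bigl(\frac{5g-1}2\bigr)} .
\end{equation}

\subsection{From hypermaps to constellations.}

In Proposition~\ref{prop:blocks}, the product over $i$ has at most $mn$ linear
factors. Its constant term is $1$, and its coefficient of $\e^j$ is at most
$(m^2n)^j$ in absolute value. Extracting the coefficient of $\e^{2g}$, and using
the trivial bound $c_f(n)\le h_f(n)$, we get
\[
\bigl|h_g(n)-m^{2g}c_g(n)\bigr|\le\sum_{f<g}m^{2f}(m^2n)^{2(g-f)}\,h_f(n).
\]
By \eqref{eq:hg}, $h_f(n)=O\bigl(n^{-5(g-f)/2}h_g(n)\bigr)$. The right-hand side
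is therefore $O\bigl(n^{-1/2}h_g(n)\bigr)$, which proves Theorem~\ref{thm:hyp}.

Together with \eqref{eq:hg} and $\mu=(m-1)/\beta$, this gives
Theorem~\ref{thm:const} with $\tilde t_g$ in place of $t_g$. Since $\tilde t_g$
depends on neither $m$ nor $D$, one special case is enough to identify it.

\subsection{The case $m=2$, $D=\{2\}$.}

Here $d=\beta=\gamma=2$ and $z_c^{-2}=12$, so that
$c_g(2n)\sim\tilde t_g\,n^{5(g-1)/2}12^n$. After contracting the black faces to
edges, $c_g(2n)$ counts rooted bipartite quadrangulations of genus $g$ with $n$
faces. By Tutte's classical bijection, these are as many as the rooted maps of
genus $g$ with $n$ edges. Hence $\tilde t_g=t_g$ by the definition of $t_g$, and
the proof of Theorem~\ref{thm:const} is complete.

We have also recovered the quadratic recursion for $t_g$ of Bender, Gao and
Richmond \cite{BGR}, in the following normalisation.

\begin{corollary}
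With $u_g$ defined by \eqref{eq:ug}, we have
$t_g=4u_g\big/\bigl(96^g\,\Gamma(\frac{5g-1}{2})\bigr)$. In particular
$t_0=2/\sqrt\pi$, $t_1=1/24$ and $t_2=7/(4320\sqrt\pi)$.
\end{corollary}

\begin{thebibliography}{GXYZ26}

\bibitem[BGH26]{BGH}
A.~Barhoumi, R.~Gharakhloo and N.~Hayford.
Universal asymptotics and exact enumeration of Eulerian maps.
arXiv:2607.14342, 2026.

\bibitem[BC86]{BC}
E.~A. Bender and E.~R. Canfield.
The asymptotic number of rooted maps on a surface.
\emph{J. Combin. Theory Ser. A} 43 (1986), 244--257.

\bibitem[BGR08]{BGR}
E.~A. Bender, Z.~Gao and L.~B. Richmond.
The map asymptotics constant $t_g$.
\emph{Electron. J. Combin.} 15 (2008), R51.

\bibitem[BIZ80]{BIZ}
D.~Bessis, C.~Itzykson and J.-B. Zuber.
Quantum field theory techniques in graphical enumeration.
\emph{Adv. in Appl. Math.} 1 (1980), 109--157.

\bibitem[BCCG22]{BCCG}
V.~Bonzom, G.~Chapuy, S.~Charbonnier and E.~Garcia-Failde.
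Topological recursion for Orlov--Scherbin tau functions, and constellations with
internal faces. arXiv:2206.14768, 2022.

\bibitem[BDG04]{BDG}
J.~Bouttier, P.~Di Francesco and E.~Guitter.
Planar maps as labeled mobiles.
\emph{Electron. J. Combin.} 11 (2004), R69.

\bibitem[Cha09]{Ch}
G.~Chapuy.
Asymptotic enumeration of constellations and related families of maps on
orientable surfaces.
\emph{Combin. Probab. Comput.} 18 (2009), 477--516. arXiv:0805.0352.

\bibitem[DGZ95]{DGZ}
P.~Di Francesco, P.~Ginsparg and J.~Zinn-Justin.
2D gravity and random matrices.
\emph{Phys. Rep.} 254 (1995), 1--133.

\bibitem[Erc11]{Er}
N.~M. Ercolani.
Caustics, counting maps and semi-classical asymptotics.
\emph{Nonlinearity} 24 (2011), 481--526.

\bibitem[Fan14]{Fang}
W.~Fang.
A generalization of the quadrangulation relation to constellations and
hypermaps.
\emph{J. Combin. Theory Ser. A} 127 (2014), 1--21. arXiv:1311.6991.

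\bibitem[FS09]{FS}
P.~Flajolet and R.~Sedgewick.
\emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem[FG20]{FG}
\'E.~Fusy and E.~Guitter.
Maps of unfixed genus and blossoming trees. arXiv:2003.00885, 2020.

\bibitem[Gao93]{Gao}
Z.~Gao.
The number of degree restricted maps on general surfaces.
\emph{Discrete Math.} 123 (1993), 47--63.

\bibitem[GXYZ26]{GXYZ}
E.~Garcia-Failde, J.~Xu, D.~Yang and D.~Zagier.
On enumeration of $b$-angulations of surfaces from an integrability perspective.
arXiv:2604.26354, 2026.

\bibitem[GJ08]{GJ}
I.~P. Goulden and D.~M. Jackson.
The KP hierarchy, branched covers, and triangulations.
\emph{Adv. Math.} 219 (2008), 932--951.

\bibitem[JV90]{JV}
D.~M. Jackson and T.~I. Visentin.
A character-theoretic approach to embeddings of rooted maps in an orientable
surface of given genus.
\emph{Trans. Amer. Math. Soc.} 322 (1990), 343--363.

\bibitem[LZ04]{LZ}
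S.~K. Lando and A.~K. Zvonkin.
\emph{Graphs on Surfaces and Their Applications}. Springer, 2004.

\bibitem[OS01]{OS}
A.~Yu. Orlov and D.~M. Scherbin.
Hypergeometric solutions of soliton equations.
\emph{Theoret. and Math. Phys.} 128 (2001), 906--926.

\bibitem[Sta99]{St}
R.~P. Stanley.
\emph{Enumerative Combinatorics, Volume 2}. Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
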